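\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}\newcommand{\A}{\mathbf A}\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}\newcommand{\cR}{\mathcal R}\newcommand{\cA}{\mathcal A}
\newcommand{\fC}{\mathfrak C}\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}
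\newcommand{\fq}{\mathfrak q}\newcommand{\fS}{\mathfrak S}
\newcommand{\Sg}{\varSigma}\newcommand{\Zb}{\bar{\Z}_p}
\newcommand{\AF}{\A_{\cF,f}}\newcommand{\AK}{\A_{\cK,f}}
\newcommand{\AKp}{(\A_{\cK,f}^{(p)})^\times}
\newcommand{\bm}{\mathbf m}\newcommand{\bx}{\mathbf x}\newcommand{\bz}{\mathbf z}
\newcommand{\bth}{\boldsymbol\theta}\newcommand{\ch}{\mathbb I}
\newcommand{\Abs}{|\cdot|}\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Frac}{Frac}\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Eul}{Eul}\DeclareMathOperator{\im}{Im}

\title[Anticyclotomic $\mu$-invariants at every ordinary prime]
{The anticyclotomic $\mu$-invariant of Katz $p$-adic $L$-functions
at every ordinary prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
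\subjclass[2020]{11F67, 11R23, 11G18}

\begin{document}
\begin{abstract}
We determine the $\mu$-invariant of the anticyclotomic Katz $p$-adic $L$-function of a CM field for every ordinary prime $p$ and every branch character. Hsieh's formula for self-dual characters extends to $p=2$, to primes ramified in the totally real subfield, and to all characters that are not residually self-dual. For the remaining characters there is an explicit correction term. The same formulas hold in the anticyclotomic tower unramified outside any non-empty set of primes above $p$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper computes the Iwasawa $\mu$-invariant of anticyclotomic $p$-adic Hecke $L$-functions for CM fields, assuming only the hypothesis under which Katz defines them. We need some notation for the statements. Let $\cK$ be a CM field and $\cF$ its maximal totally real subfield, of degree $d$ and discriminant $D_\cF$. Write $R$ and $O$ for their rings of integers. Let $p$ be a prime, possibly $2$ and possibly ramified in $\cF$, such that
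\begin{equation*}\tag{ord}
\text{all primes of $\cF$ dividing $p$ are split in $\cK$,}
\end{equation*}
and let $\Sg$ be a $p$-ordinary CM type. Let $\fC$ be an ideal of $R$ prime to $p$, let $\fC^-$ be its part supported at primes that are not split over $\cF$, and let $Z(\fC)$ be the ray class group modulo $\fC p^\infty$. Katz \cite{Ka1} and Hida--Tilouine \cite{HT} constructed a bounded measure $\cL$ on $Z(\fC)$ with
\begin{equation}\label{E:interp}
\frac{1}{\Omega_p^{k\Sg+2\kappa}}\int_{Z(\fC)}\wh\lambda\,d\cL
=\frac{(-1)^{kd}\,\pi^\kappa\,\Gamma_\Sg(k\Sg+\kappa)}{\sqrt{D_\cF}\,(\im\vartheta)^\kappa\,\Omega_\infty^{k\Sg+2\kappa}}
\cdot\Eul_p(\lambda)\,L^{(p\fC)}(0,\lambda)
\end{equation}
for Hecke characters $\lambda$ modulo $\fC p^\infty$ of infinity type $k\Sg+\kappa(1-c)$ with $k\ge1$, $\kappa\ge0$. The element $\vartheta$, the periods and the factor $\Eul_p$ are recalled in \S\S\ref{S:not}--\ref{S:Eis}. The characters with $k\ge3$ already determine $\cL$. We have removed the constant $[R^\times:O^\times]$ that appears on the right in \cite{Ka1,HT,Hs1}. It is a $p$-adic unit if $p\nmid2D_\cF$, but not in general (take $p=3$ and $\cK=\Q(\sqrt{-2},\sqrt{-3})$), and restoring it adds its valuation to every $\mu$-invariant below. The other differences between the normalizations in the literature, namely translations and Gauss sums at split primes of $\fC$, do not affect these invariants.

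A \emph{branch character} is any continuous character $\chi:Z(\fC)\to\bar\Q_p^\times$ whose prime-to-$p$ conductor is $\fC$. It need not be algebraic. For a non-empty set $S$ of primes of $\cF$ above $p$, let $\Gamma_S$ be the maximal $\Z_p$-free anticyclotomic quotient of $Z(\fC)$ unramified outside $S$. When $S$ contains all primes above $p$, this is the usual group $\Gamma^-\simeq\Z_p^d$. Let $\cL_{\chi,S}$ be the push-forward of $\chi\cdot\cL$ to $\Gamma_S$. Its $\mu$-invariant is
\[\mu_{\chi,S}=\inf\{v_p(\cL_{\chi,S}(U))\mid U\subset\Gamma_S\text{ compact open}\},\qquad v_p(p)=1.\]
For a character $\xi$ of any group, put $v_p(\xi-1)=\inf_gv_p(\xi(g)-1)$. Let $\tau$ be the quadratic character of $\cK/\cF$, let $\eta$ be the restriction of $\chi$ to $\AF^\times$ divided by the $p$-adic avatar of $\tau\Abs_{\A_\cF}$, and set
\[\mu_p(\chi_v)=v_p(\chi_v-1),\qquad\nu(\chi)=v_p(\eta-1),\qquad\nu_v=v_p(\eta_v-1).\]
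Here $\chi_v$ and $\eta_v$ are the local components on $\cK_v^\times$ and $\cF_v^\times$. We call $\chi$ \emph{self-dual} if $\eta=1$, and \emph{residually self-dual} if $\nu(\chi)>0$. A self-dual $\chi$ has a sign $W(\chi)$, defined in \S\ref{SS:root}. It is the global root number if $\chi$ is the avatar of a Hecke character of infinity type $\Sg+\kappa(1-c)$ with $\kappa\ge0$.

\begin{thmA}\label{T:A}
If $\chi$ is self-dual and $W(\chi)=1$, then for every $S$
\[\mu_{\chi,S}=\sum_{v\mid\fC^-}\mu_p(\chi_v).\]
If $\chi$ is self-dual and $W(\chi)=-1$, then $\cL_{\chi,S}=0$.
\end{thmA}

\begin{thmA}\label{T:B}
For every branch character $\chi$, the invariant $\mu_{\chi,S}$ is independent of $S$, and
\[0\le\mu_{\chi,S}-\sum_{v\mid\fC^-}\mu_p(\chi_v)\le\nu(\chi).\]
In particular, $\mu_{\chi,S}=\sum_{v\mid\fC^-}\mu_p(\chi_v)$ if $\chi$ is not residually self-dual.
\end{thmA}

It remains to find the difference when $\nu(\chi)>0$. If $p$ is odd, then $\eta$ has a unique square root congruent to $1$, and $\chi^\circ=\chi\cdot(\eta^{-1/2}\circ\Nm_{\cK/\cF})$ is self-dual.

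\begin{thmA}\label{T:C}
Let $p$ be odd and $\chi$ residually self-dual. Let $\fS$ be the set of $v\mid\fC^-$ with $\mu_p(\chi_v)>0$. For $v\in\fS$ put $r_v=v_p(\chi_v|_{R_v^\times}-1)$, and let $n$ be the number of $v\in\fS$ with $\nu_v<r_v$. Then
\[\mu_{\chi,S}=\sum_{v\mid\fC^-}\mu_p(\chi_v)+
\begin{cases}0&\text{if }W(\chi^\circ)=(-1)^n,\\
\min\{\nu(\chi),\ |\nu_v-r_v|\ (v\in\fS)\}&\text{otherwise.}\end{cases}\]
\end{thmA}

Theorem \ref{T:main} gives the formula for all $p$; for $p=2$ it involves Gauss and Jacobi sums over residue fields. Note that the sign $W(\chi^\circ)$ alone does not decide whether the correction vanishes. Both values of the sign occur with and without a correction.

Letting $\chi$ move in the cyclotomic direction gives two consequences. Let $l:\Gal(\bar\cF/\cF)\twoheadrightarrow\Z_p$ define the cyclotomic $\Z_p$-extension, viewed as a function on ideles, and put $l_\cK=l\circ\Nm_{\cK/\cF}$.

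\begin{corA}\label{C:D}
\textup{(1)} For every $\chi$ and $S$, the push-forward of $\chi\cdot\cL$ to the Galois group of the compositum of the $\Gamma_S$-extension and the cyclotomic $\Z_p$-extension of $\cK$ has $\mu$-invariant $0$.

\textup{(2)} Let $\chi$ be self-dual with $W(\chi)=-1$, and let $\cL'_{\chi,S}$ be the push-forward of $l_\cK\chi\cdot\cL$ to $\Gamma_S$. With $\fS$ as in Theorem \ref{T:C} and $\varpi_{\cK_v}$ a uniformizer of $\cK_v$,
\[\mu(\cL'_{\chi,S})=\sum_{v\mid\fC^-}\mu_p(\chi_v)+\min\{v_p(2),\ v_p(l_\cK(\varpi_{\cK_v}))-\mu_p(\chi_v)\ (v\in\fS)\}.\]
\end{corA}

We now describe earlier work, which assumes $p\nmid2D_\cF$. For $\Gamma_S=\Gamma^-$, Theorem \ref{T:A} is the main theorem of Hsieh \cite{Hs1}. It was preceded by Finis \cite{Fi} for $\cF=\Q$ and by Hida \cite{Hi}, who determined the $\mu$-invariant when $\fC^-=(1)$. For characters that are not residually self-dual, Hsieh proves that $\mu=0$ when all the $\mu_p(\chi_v)$ vanish. Burungale and Hida \cite{BH} showed that the $\mu$-invariant is unchanged if $\Gamma^-$ is replaced by $\Gamma_{\{\fp\}}$. Corollary \ref{C:D}(1) extends results of \cite{BHs,BH}, and Corollary \ref{C:D}(2) extends the formula of Burungale \cite{Bu}, proved for $p\nmid2D_\cF h_\cK^-$; see also \cite{BH}. He \cite{He} studied the valuations of the local integrals of \S\ref{S:local} for $\ell$-adic families with $\ell\neq p$. For odd $p$ he defined a residual root number and proved an epsilon dichotomy modulo $p$, and his paper raises the possibility of applying it to the residually self-dual case. Our local results for odd $p$ overlap with his.

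Our strategy is that of Hida, carried out with Hsieh's toric Eisenstein series, and it needs two new steps. The first is a linear independence theorem for modular forms modulo $p$ that holds for every $p$ and $S$ (Theorem \ref{T:indep}). Like Hida, we apply Chai's rigidity theorem to a Zariski closure in a power of the Hilbert modular variety. We do not classify these closures. Our forms correspond to measures supported on units, and comparing supports reduces a linear relation to a relation between two factors, which de Jong's theorem then handles. The second step is local. The Fourier coefficients are products of local integrals, and at each non-split place we need the least valuation of the integral on each of the two cosets of the norm group. These minima are then combined subject to one global sign condition. One cannot expect the formulas for arbitrary quotients of $\Gamma^-$ (Remark \ref{R:line}), and we prove nothing about the restriction of $\cL$ to the cyclotomic line.

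After fixing notation in \S\ref{S:not}, we collect in \S\ref{S:HMF} the facts about $p$-adic Hilbert modular forms that we quote. In \S\ref{S:Eis} we construct $\cL$ again, since constants that are units when $p\nmid2D_\cF$ now matter. Section \ref{S:indep} expresses $\mu_{\chi,S}$ through Fourier coefficients, \S\ref{S:local} treats the local integrals, and \S\ref{S:proof} completes the proofs.

\section{Notation and definitions}\label{S:not}

\subsection{}
We fix an isomorphism $\C\simeq\C_p$ and use it without mention. Let $\Zb$ be the ring of integers of $\C_p$, $\fm$ its maximal ideal and $\F$ its residue field. The word \emph{unit}, applied to a number, means an element of $\Zb^\times$. For a character $\xi$, we write $(\xi-1)$ for the ideal of $\Zb$ generated by the $\xi(g)-1$. Complex conjugation is written $c$ or $z\mapsto\bar z$. Let $\cU$ be the group of roots of unity of $\cK$ and $\cD$ the different of $\cF$. For a finite place $v$ of $\cF$, let $\varpi_v$ be a uniformizer and $q_v$ the size of the residue field. ``Split'' and ``non-split'' refer to finite places and to $\cK/\cF$.

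Let $\psi$ be the character of $\A_\cF/\cF$ with $\psi_\infty(x)=e^{2\pi i\Tr x}$. Additive Haar measures give volume $1$ to $O_v$, and multiplicative ones give volume $1$ to the local units. For a Schwartz function $\varphi$ on $\cF_v$, put $\wh\varphi(y)=\int\varphi(x)\psi(xy)\,dx$. The characteristic function of a set $X$ is $\ch_X$.

\subsection{}
Let $\Sg_p$ be the set of $p$-adic places induced by $\Sg$. Write $z\in\cK_p$ as $(z_1,z_2)\in\cF_p\times\cF_p$, where $z_1$ is the component at $\Sg_p$. For $y\in O_p$ and $\kappa\in\Z_{\ge0}[\Sg]$, put $y^\kappa=\prod_\sigma\sigma(y)^{\kappa_\sigma}$. Choose $\vartheta\in\cK$ such that $\bar\vartheta=-\vartheta$, $\im\sigma(\vartheta)>0$ for $\sigma\in\Sg$, and $2\vartheta_1$ generates $\cD O_p$. Fix generators $d_v$ of $\cD O_v$ with $(d_v)_{v\mid p}=-2\vartheta_1$. We call $v$ \emph{good} if it is prime to $2p\cD\fC\bar\fC$ and $\vartheta\in R_v^\times$. Almost all places are good, and at a good place $R_v=O_v+O_v\vartheta$ is unramified.

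A Hecke character $\lambda$ has infinity type $k\Sg+\kappa(1-c)$ if $\lambda_\infty(z)=z^{k\Sg+\kappa(1-c)}$. Its avatar is $\wh\lambda(z)=\lambda(z)z_p^{k\Sg+\kappa(1-c)}$ for $z\in\AK^\times$.

\subsection{}\label{SS:G}
Put $\cT_v=R_v^\times\cF_v^\times$ if $v$ is split and $\cT_v=\cK_v^\times$ otherwise. Let $\cT$ be the group of $z\in\AK^\times$ with all $z_v\in\cT_v$; equivalently, $z/\bar z\in\wh R^\times$. The group $\AK^\times/\cT$ is free abelian. By Hilbert's Theorem 90 and Kronecker's theorem, $\alpha\mapsto\alpha/\bar\alpha$ identifies $(\cK^\times\cap\cT)/\cF^\times$ with $\cU$.

Let $O_S=\prod_{v\in S}O_v$, let $\cT^S=\{z\in\cT\mid z_v\in\cF_v^\times\text{ for }v\in S\}$, and put $G_S=\AK^\times/\cK^\times\cT^S$. The map $z\mapsto z_1/z_2$ identifies $\cT/\cT^S$ with $O_S^\times$. Embedding $\cU$ in $O_S^\times$ through $\Sg_p$, we get an exact sequence
\[1\to O_S^\times/\cU\to G_S\to\AK^\times/\cK^\times\cT\to1\]
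whose last group is finite. The torsion subgroup $\Delta_S$ of $G_S$ is finite, and $\Gamma_S=G_S/\Delta_S$. By weak approximation, every element of $G_S$ has the form $ay$ with $a\in\AKp$ and $y\in O_S^\times$.

\subsection{}\label{SS:root}
Let $\psi_\vartheta(z)=\psi(\Tr_{\cK/\cF}(z/2\vartheta))$. For non-split $v$, call a character $\xi$ of $\cK_v^\times$ self-dual if $\xi|_{\cF_v^\times}=\tau_v\Abs_{\cF_v}$. In that case put
\[\epsilon(\xi)=\epsilon(\tfrac12,\xi\Abs_{\cK_v}^{-1/2},\psi_\vartheta),\]
the epsilon factor of \cite{Ta} for the self-dual measure. It is $\pm1$, and it is $1$ if $v$ is good and $\xi$ is unramified. For a self-dual branch character put $W(\chi)=\prod_{v\text{ non-split}}\epsilon(\chi_v)$.

Suppose that $\chi=\wh\lambda$, with $\lambda$ of type $\Sg+\kappa(1-c)$. The global root number is the product of the analogous factors over all places. At a split place the factor has the form $\epsilon(\frac12,\xi,\psi')\epsilon(\frac12,\xi^{-1},\psi'^{-1})=1$. At $\sigma\in\Sg$ it is $i^{1+2\kappa_\sigma}\cdot i^{-1-2\kappa_\sigma}=1$, because $\im\sigma(\vartheta)>0$. So $W(\chi)$ is the global root number.

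\section{Hilbert modular forms and CM points}\label{S:HMF}

The results quoted in this section hold for all $p$.

\subsection{}
Let $N\ge3$ be prime to $p$. Let $M_N$ be the moduli scheme over $\Zb$ of principally polarized Hilbert--Blumenthal abelian schemes, with Lie algebra locally free of rank one over $O\otimes\mathcal O$, and with symplectic level $N$ structure. Let $I_{N,n}\to M_N$ classify $O$-linear embeddings $\cD^{-1}\otimes\boldsymbol\mu_{p^n}\hookrightarrow A$. This map is \'etale, and $I_{N,n}$ is smooth with geometrically irreducible fibres \cite{Ra}, \cite{DP}, \cite[Thm.~4.5]{DR}. (Some of our references use $\Gamma_{00}$-structures in place of full level $N$. This makes no difference, since $\Gamma_{00}(N^2)$ is conjugate to a subgroup of $\Gamma(N)$.)

Let $X^+$ be the product of upper half planes indexed by $\Sg$. The complex points of the tower are uniformized by pairs $(\bz,g)\in X^+\times\SL_2(\AF)$. Such a pair gives the lattice
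\[\{y'\bz+y''\mid(y',y'')\in\cF^2,\ (y',y'')g\in\wh O\oplus\wh\cD^{-1}\},\]
with the embedding of $\cD^{-1}\otimes\boldsymbol\mu_{p^n}$ coming from the second summand. Holomorphic modular forms of parallel weight $k$ are functions $f(\bz,g)$, and their Fourier expansions will always be those of $f(\bz,1)$.

Let $V_N=\varprojlim_m\varinjlim_nH^0(I_{N,n}\otimes\Zb/p^m,\mathcal O)$ be the ring of $p$-adic modular forms. An element $f$ has a $q$-expansion $\sum_{\beta\in N^{-1}O}\mathbf a_\beta(f)q^\beta$. Put $\mu(f)=\inf_\beta v_p(\mathbf a_\beta(f))$. The $q$-expansion principle \cite[\S\S1.9--1.10]{Ka1}, \cite[\S5]{DR} says that $f\in bV_N$, for $b\in\Zb$, if and only if $\mu(f)\ge v_p(b)$. It also says that a holomorphic form on $I_{N,n}$ with $p$-integral Fourier coefficients defines an element of $V_N$ with the same expansion.

There are derivations $\theta(\sigma)$ of $V_N$ with $\mathbf a_\beta(\theta^\kappa f)=\beta^\kappa\mathbf a_\beta(f)$ \cite[\S2.6]{Ka1}. Polynomials are dense in $C(O_p,\C_p)$. Hence for every continuous $\varphi:O_p\to\Zb$ there is a form $f\otimes\varphi\in V_N$ with coefficients $\varphi(\beta)\mathbf a_\beta(f)$.

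\subsection{}
Identify $\cF^2$ with $\cK$ by $(y',y'')\mapsto y'\vartheta+y''$. Define $\varsigma\in\SL_2(\cF_p)$ by
\[(y',y'')\varsigma=(z_2,\,-z_1/2\vartheta_1),\qquad z=y'\vartheta+y''.\]
The pair $(\vartheta,\varsigma)$ gives an abelian variety of CM type $(\cK,\Sg)$ whose lattice equals $R_p$ at $p$. The image of $\cD^{-1}\otimes\boldsymbol\mu_{p^\infty}$ is its $\Sg_p$-divisible group. It has ordinary good reduction $A_0$, and we obtain a $\Zb$-point $\bx$ of the tower $(I_{N,n})_{N,n}$, with reduction $x_0$. An element $\alpha\in R_{(p)}$ acts by $\alpha_1$ on the multiplicative part of $A_0[p^\infty]$ and by $\alpha_2$ on the \'etale part.

The periods $\Omega_\infty$ and $\Omega_p$ compare a N\'eron differential at $\bx$ with the transcendental differential and with the one given by the level structure at $p$. For a holomorphic form $f$ of weight $k$ with $p$-integral algebraic coefficients, Katz's comparison theorem \cite[\S\S2.4, 2.6, 5.1]{Ka1}, \cite[\S1]{HT} gives
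\begin{equation}\label{E:CM}
\frac{\theta^\kappa f(\bx)}{\Omega_p^{k\Sg+2\kappa}}=\Bigl(\frac{2\pi i}{\Omega_\infty}\Bigr)^{k\Sg+2\kappa}\delta_k^\kappa f(\vartheta,\varsigma),
\end{equation}
where $\delta_k^\kappa$ is the Maass--Shimura operator.

\subsection{}
By Serre--Tate theory \cite[Thms.~2.1 and 3.7.1]{Ka2}, the formal completion of $M_N$ at $x_0$ is a formal torus. The polarization and the level structure at $p$ identify its character module with $O_p$. Write $t^y$ for the character attached to $y\in O_p$. With a suitable sign convention, $\theta(\sigma)t^y=\sigma(y)t^y$, and the extension class of the universal $p$-divisible group is the pairing $(y,y')\mapsto t^{\pm yy'}$. The point $\bx$ is the origin, since its $p$-divisible group is split.

The expansion of $f\in V_N$ at $x_0$ therefore has the form $\int t^y\,d\bm_f(y)$ for a $\Zb$-valued measure $\bm_f$ on $O_p$, and $\int y^\kappa d\bm_f=\theta^\kappa f(\bx)$. By continuity,
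\begin{equation}\label{E:twist}
\bm_{f\otimes\varphi}=\varphi\cdot\bm_f,\qquad\int\varphi\,d\bm_f=(f\otimes\varphi)(\bx).
\end{equation}
In particular, $\bm_f$ is supported on $O_p^\times$ if $\mathbf a_\beta(f)=0$ for all $\beta\notin O_p^\times$. In the same way, a regular function $f$ on $I_{N,n}\otimes\F$ gives an $\F$-valued measure $\bm_f$. We write $\bm_f^S$ for the push-forward of $\bm_f$ to $O_S$.

\section{The Eisenstein measure}\label{S:Eis}

The series used here are the toric Eisenstein series of \cite[\S4]{Hs1}, up to the choice of data at split places prime to $p$.

\subsection{The $q$-expansions}
Let $\xi$ be a continuous character of $Z(\fC)$. For a prime $w\nmid p$ of $\cK$, put $\Phi_w=\xi_w^{-1}\ch_{R_w^\times}$ if $w\mid\fC$ and $\Phi_w=\ch_{R_w}$ otherwise. Let $\Phi_v=\bigotimes_{w\mid v}\Phi_w$. For $v\nmid p$, $\beta\in\cF_v^\times$ and $a\in\cK_v^\times$, define
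\begin{equation}\label{E:W}
W_v(\beta,a;\xi)=\sum_{u\in\cT_v/R_v^\times}\xi_v(au)\int_{\cF_v}\Phi_v((x+\vartheta)au)\,\psi(-\beta x)\,dx.
\end{equation}
For $|u|$ large the integrand is zero. For $|u|$ small, $x\mapsto\Phi_v((x+\vartheta)au)$ is invariant under a lattice on which $\psi(-\beta x)$ is non-trivial. So $W_v$ is a finite sum $\sum_jb_j\xi_v(z_j)$, where $b_j\in\Z[1/q_v,\boldsymbol\mu_{q_v^\infty}]$ and $z_j\in\cK_v^\times$ do not depend on $\xi$. It is locally constant in $\beta$. At a good place,
\begin{equation}\label{E:good}
W_v(\beta,1;\xi)=\sum_{i=0}^{v(\beta)}(q_v\xi_v(\varpi_v))^i.
\end{equation}
Let $D'$ be the prime-to-$p$ part of $D_\cF$. For $a\in\AKp$ define the formal series
\begin{equation}\label{E:q}
\cE_{\xi,a}=\frac1{D'}\sum_{\beta\in\cF_+\cap O_p^\times}\Nm(\beta)^{-1}\,\xi((\beta,1)_p)\prod_{v\nmid p}W_v(\beta,a_v;\xi)\;q^\beta,
\end{equation}
where $\cF_+$ is the set of totally positive elements. Each coefficient is the integral of $\xi$ against a $\Zb$-valued measure on $Z(\fC)$ with finite support. So $\cE_{\varphi,a}$ makes sense for every continuous function $\varphi$ on $Z(\fC)$, and is linear and continuous in $\varphi$.

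Now let $\lambda$ be a Hecke character modulo $\fC p^\infty$. For $v\mid p$ write $v=w\bar w$ with $w\in\Sg_p$, and put $\varphi_w=\lambda_w\ch_{O_v^\times}$ and $\varphi_{\bar w}=\lambda_{\bar w}^{-1}\ch_{O_v^\times}$. The factor in \eqref{E:interp} is
\[\Eul_p(\lambda)=\prod_{v\mid p}\int_{\cF_v^\times}\wh\varphi_w(z/d_v)\lambda_w(z)\,d^\times z.\]
The $v$-th factor is $(1-q_v^{-1}\lambda_w(\varpi_v)^{-1})/(1-\lambda_w(\varpi_v))$ if $\lambda_w$ is unramified. If $\lambda_w$ has conductor $\varpi_v^e$ with $e>0$, it is $q_v^{-e}\lambda_w(\varpi_v)^{-e}\sum_{u\in(O_v/\varpi_v^e)^\times}\lambda_w(u)\psi(u/\varpi_v^ed_v)$.

\begin{prop}\label{P:Eis}
\textup{(1)} For each $a$ there is an $N$ such that $\cE_{\varphi,a}\in V_N$ for all continuous $\varphi:Z(\fC)\to\Zb$.

\textup{(2)} Let $\cA\subset\AKp$ be any set of representatives for $\AK^\times/\cK^\times\cT$. Then
\[\#\cU\cdot\int\varphi\,d\cL=\sum_{a\in\cA}\cE_{\varphi,a}(\bx).\]

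\textup{(3)} The measure on $O_p^\times$ attached to $\cE_{\varphi,a}$ is invariant under multiplication by $\cU$.
\end{prop}

\begin{proof}
Let $\lambda$ have type $k\Sg+\kappa(1-c)$ with $k\ge3$ and $\kappa\geq0$. The avatars of such characters span a dense subspace of $C(Z(\fC),\C_p)$. Indeed, there is an unramified one with $k=2\#\cU$ and $\kappa=0$, and we may twist it by all characters of finite order. By the $q$-expansion principle it suffices to treat $\varphi=\wh\lambda$, provided that $N$ is independent of $\lambda$.

For $v\mid p$, let $\Phi_v^0(y',y'')=\varphi_{\bar w}(y')\wh\varphi_w(y'')$ and $\phi^0_v(y)=\int_{\cF_v^\times}\Phi^0_v(ty)\lambda_v(t)\,d^\times t$. Also put $\Phi_v(y'\vartheta+y'')=\Phi_v^0((y',y'')\varsigma)$. For all finite $v$ we then have $\Phi_v(uz)=\lambda_v(u)^{-1}\Phi_v(z)$ for $u\in R_v^\times$, and we put
\[\phi_v(z)=\int_{\cT_v}\Phi_v(zu)\lambda_v(u)\,d^\times u,\qquad\phi=\prod_v\phi_v.\]
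For $v\mid p$ this gives $\phi_v(y'\vartheta+y'')=\phi^0_v((y',y'')\varsigma)$. Let $\phi_a(y)=\prod_{v\mid p}\phi_v^0(y_v)\prod_{v\nmid p}\lambda_v(a_v)\phi_v(y_va_v)$ and
\[E(\bz,g)=\frac{\Gamma(k)^d}{\sqrt{D_\cF}\,(-2\pi i)^{kd}}\sum_{y\in(\cF^2\smallsetminus0)/\cF^\times}\frac{\phi_a(yg)}{\Nm(y'\bz+y'')^k}.\]
The series converges absolutely. It is a holomorphic form of weight $k$ on $I_{N,n}$, where $n$ is large and $N$ depends only on $a$ and $\fC$. (At $p$, the function $\Phi_v^0$ is invariant under $(y',y'')\mapsto(y',y''+xy')$ for $x\in\cD^{-1}O_v$.)

Since $\phi_v^0(0,1)=0$, only the vectors $y=(1,b)$ contribute at $g=1$, and we apply Poisson summation in $b$. The quotient $\A_\cF/\cF$ has volume $\sqrt{D_\cF}$. The archimedean Fourier integral is $(-2\pi i)^{kd}\Gamma(k)^{-d}\Nm(\beta)^{k-1}q^\beta$ for $\beta\in\cF_+$, and zero otherwise. The integral at $v\nmid p$ is \eqref{E:W}. At $v\mid p$ it is $\int\wh\varphi_w(x)\psi(-\beta x)\,dx=|d_v|^{-1}\varphi_w(\beta)$. Thus
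\[\mathbf a_\beta(E)=\frac1{D'}\Nm(\beta)^{k-1}\prod_{w\in\Sg_p}\varphi_w(\beta)\prod_{v\nmid p}W_v(\beta,a_v;\wh\lambda).\]
Hence $\cE_{\wh\lambda,a}=\theta^\kappa E$, which proves (1).

For $\kappa'\ge0$ we have
\[\delta_k^{\kappa'}\Nm(y'\bz+y'')^{-k}=\frac{\Gamma_\Sg(k\Sg+\kappa')}{\Gamma(k)^d(-4\pi\im\bz)^{\kappa'}}\cdot\frac{(y'\bar\bz+y'')^{\kappa'}}{(y'\bz+y'')^{k\Sg+\kappa'}}.\]
Let $C(k,\kappa)$ denote the fraction on the right of \eqref{E:interp}. Then \eqref{E:CM} gives
\begin{equation}\label{E:value}
\frac{\theta^{\kappa'}\cE_{\wh\lambda,a}(\bx)}{\Omega_p^{k\Sg+2\kappa+2\kappa'}}
=C(k,\kappa+\kappa')\sum_{\alpha\in\cK^\times/\cF^\times}(\lambda\phi)(\alpha a)\,(\bar\alpha/\alpha)^{\kappa'},
\end{equation}
where $\lambda\phi$ is regarded as a function on $\AK^\times$. This function is $\cT$-invariant. Take $\kappa'=0$ and sum over $a\in\cA$. Each class in $\AK^\times/\cT$ then occurs $\#\cU$ times, and
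\[\sum_{z\in\AK^\times/\cT}(\lambda\phi)(z)=\prod_v\int_{\cK_v^\times}\Phi_v\lambda_v\,d^\times z=\Eul_p(\lambda)L^{(p\fC)}(0,\lambda).\]
This proves (2).

Finally, write $\zeta\in\cU$ as $\alpha_0/\bar\alpha_0$ with $\alpha_0\in\cK^\times\cap\cT$. Replacing $\alpha$ by $\alpha\alpha_0$ in \eqref{E:value} shows that the $\kappa'$-th moment of the measure vanishes unless $\zeta^{\kappa'}=1$. So the measure and its translate by $\zeta$ have the same moments, which is (3).
\end{proof}

\section{Linear independence and the $\mu$-invariant}\label{S:indep}

\subsection{}
We quote two theorems.

\smallskip\noindent
\emph{Chai's rigidity theorem} \cite[Thm.~4.3]{Ch1}, in the case of scalars. A reduced and irreducible closed formal subscheme of a formal torus over $\F$ that is stable under an open subgroup of $\Z_p^\times$ is a formal subtorus.

\smallskip\noindent
\emph{De Jong's theorem} \cite[Thm.~2.6]{dJ}. For abelian varieties $A,A'$ over a finitely generated extension of $\mathbf F_p$, the map $\Hom(A,A')\otimes\Z_p\to\Hom(A[p^\infty],A'[p^\infty])$ is bijective.

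\smallskip
Let $\Lambda_S\subset O_S^\times$ be the image of $\{(\alpha/\bar\alpha)_1\mid\alpha\in R_{(p)}^\times\}$. For $p\nmid2D_\cF$, results of the following kind are due to Hida \cite[Thm.~3.20, Cor.~3.21]{Hi} and Burungale--Hida \cite{BH}; their prototype is Sinnott's theorem on rational functions \cite{Si}. Step 2 below uses Chai's description of Serre--Tate coordinates by Kummer theory \cite{Ch2}.

\begin{thm}\label{T:indep}
Let $y_1,\dots,y_r\in O_S^\times$ be distinct modulo $\Lambda_S$. Let $f_1,\dots,f_r$ be regular functions on $I_{N,n}\otimes\F$ such that each $\bm_{f_i}$ is supported on $O_p^\times$. If $\sum_i(y_i)_*\bm_{f_i}^S=0$, then every $f_i$ is zero.
\end{thm}

\begin{proof}
Let $\cR$ be the henselization of $(M_N\otimes\F)^r$ at $(x_0,\dots,x_0)$. Its completion is the completed group ring $\wh\cR=\F[[O_p^r]]$. Since $I_{N,n}\to M_N$ is \'etale, $f_i$ defines an element of $\cR$ through the $i$-th projection. The linear map $h:O_p^r\to O_S$, $(c_i)\mapsto\sum y_ic_i$, induces $h_*:\wh\cR\to\F[[O_S]]$. Let $P=\cR\cap\ker h_*$ and $B=\cR/P$. Then $P$ is prime, and it contains $\sum f_i$ by hypothesis. As $B$ is an excellent henselian local domain, its completion $\wh B$ is a domain \cite[18.9.2]{EGA}.

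\emph{Step 1: $\Spf\wh B$ is a formal torus.}
Let $\alpha\in R_{(p)}^\times$ satisfy $\alpha\bar\alpha=1$. It is a prime-to-$p$ quasi-isogeny of $A_0$ preserving the polarization. Its action on the prime-to-$p$ Tate module is an element of $\SL_2(\AF^{(p)})$ that fixes $x_0$ in the pro-\'etale cover $\varprojlim_NM_N\otimes\F$. So $\alpha$ acts on the henselization at $x_0$, and diagonally on $\cR$. By functoriality of Serre--Tate coordinates, it acts on $\wh\cR$ through multiplication by $\alpha_1^{\pm2}$ on $O_p^r$. This preserves $\ker h_*$, hence $P$ and $P\wh\cR$.

The $\alpha_1$ are dense in $O_p^\times$, so $P\wh\cR$ is stable under the open subgroup $(O_p^\times)^2$. By Chai's theorem, $\wh B=\F[[Y]]$ for a torsion-free quotient $Y$ of $O_p^r$. The kernel of $O_p^r\to Y$ is saturated and stable under $(O_p^\times)^2$, so $Y$ is an $O_p$-module. Let $e_1,\dots,e_r\in Y$ be the images of the standard basis. Since $P\wh\cR\subset\ker h_*$, the map $h$ factors through $Y$, and $h(e_i)=y_i$. The relation $\sum f_i\in P$ becomes
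\begin{equation}\label{E:rel}
\sum_i(y\mapsto ye_i)_*\bm_{f_i}=0\quad\text{in }\F[[Y]].
\end{equation}
Note also that $B$ is regular, because $\wh B$ is.

\emph{Step 2: homomorphisms over the function field.}
Let $A_i$ be the abelian scheme over $B$ given by the $i$-th projection, and let $\Omega$ be a separable closure of $\Frac B$. The image of the generic point of $B$ in $(M_N\otimes\F)^r$ is the generic point of a subvariety, which is defined over a finite field. Taking its function field, we get a subfield $k_0\subset\Frac B$, finitely generated over $\mathbf F_p$, such that $\Omega/k_0$ is separable algebraic and the $A_i$, with their additional structures, are defined over $k_0$.

For a reduced local $\mathbf F_p$-algebra $C$, put $C^\wedge=\varprojlim_mC^\times/(C^\times)^{p^m}$. By Kummer theory, this group classifies the $p$-divisible groups over $C$ that are extensions of $\Q_p/\Z_p$ by $\boldsymbol\mu_{p^\infty}$, and these extensions have no non-trivial automorphisms. The maps $B^\wedge\to\wh B^\wedge$ and $B^\wedge\to\Omega^\wedge$ are injective, because $B$ is normal and both $\Frac\wh B$ and $\Omega$ are separable over $\Frac B$.

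Over the strictly henselian ring $B$, the Tate module $T_i$ of the \'etale quotient of $A_i[p^\infty]$ is identified with $O_p$, and the multiplicative part is $\Hom(T_i,\boldsymbol\mu_{p^\infty})$. The extension class is a pairing $T_i\times T_i\to B^\wedge$, which over $\wh B$ becomes $(y,y')\mapsto t^{\pm yy'e_i}$. The $e_i$ generate $Y$, and $Y$ injects into $\wh B^\wedge$. Hence there is an injective homomorphism $Q:Y\to\Omega^\wedge$ such that the class of $A_i[p^\infty]$ over $\Omega$ is $(y,y')\mapsto Q(yy'e_i)$ for every $i$.

Let $\rho_i:\Gal(\Omega/k_0)\to O_p^\times$ give the action on $T_i$. The extension class is Galois equivariant, so
\begin{equation}\label{E:Gal}
\sigma Q(ye_i)=Q(\rho_i(\sigma)^2ye_i).
\end{equation}
An $O$-linear homomorphism $A_i[p^\infty]\to A_j[p^\infty]$ over $\Omega$ is determined by its effect $a\in O_p$ on \'etale quotients and its effect $b\in O_p$ on multiplicative parts. A pair $(a,b)$ occurs exactly when it matches the extension classes. The module of such homomorphisms is therefore
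\[H_{ij}=\{(a,b)\in O_p^2\mid ae_j=be_i\},\]
and Galois acts on $a$ through $\rho_j/\rho_i$ and on $b$ through $\rho_i/\rho_j$.

\emph{Step 3: $y\mapsto ye_i$ is injective.}
The Galois action on $H_{ii}$ is trivial, so $H_{ii}=\End_O(A_{i/k_0})\otimes\Z_p$ by de Jong's theorem. Thus $H_{ii}$ has the same rank at all $v\mid p$. This rank is $1$ if the $v$-component of $e_i$ is non-zero, and $2$ otherwise. It is $1$ for $v\in S$, because $h(e_i)=y_i$. So all components of $e_i$ are non-zero. As $Y$ is torsion-free, the claim follows.

\emph{Step 4: the sets $O_p^\times e_i$ are pairwise disjoint.}
Suppose that $e_i=ue_j$ with $u\in O_p^\times$. By \eqref{E:Gal} and Step 3, $\rho_i^2=\rho_j^2$. So $\rho_i=\rho_j$ on a finite separable extension $k_1$ of $k_0$. By de Jong's theorem,
\[\Hom_O(A_{i/k_1},A_{j/k_1})\otimes\Z_p=H_{ij}=\{(ub,b)\mid b\in O_p\}.\]
By density, some homomorphism $A_i\to A_j$ over $k_1$ has invariants $(ub,b)$ with $b\in O_p^\times$. It extends to the normalization of $B$ in $k_1\Frac B$ \cite[Prop.~I.2.7]{FC}, and specializes to some $\alpha\in\End_O(A_0)$ with the same invariants. The algebra $\End_O(A_0)\otimes\Q$ contains $\cK$. It has dimension at most $2$ over $\cF$, since $\End_O(A_0[p^\infty])=O_p^2$. So $\alpha\in\cK$, with $\alpha_1=b$ and $\alpha_2=ub$. Thus $\alpha\in R_{(p)}^\times$ and $u=(\bar\alpha/\alpha)_1$. Applying $h$ gives $y_i\in\Lambda_Sy_j$, so $i=j$.

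By Step 4, the terms of \eqref{E:rel} have disjoint supports, so each of them is zero. By Step 3, $\bm_{f_i}=0$. Since $I_{N,n}\otimes\F$ is smooth and irreducible, $f_i=0$.
\end{proof}

\subsection{}
From now on $\chi$ is a branch character, and we write $W_v(\beta,a)$ for $W_v(\beta,a;\chi)$. All these numbers, and all coefficients in \eqref{E:q}, lie in one discrete valuation ring, generated over the maximal unramified extension of $\Z_p$ by the values of $\chi$. So the infima below are attained. The next result extends \cite[Thm.~5.1]{Hi} and \cite[Thm.~5.5]{Hs1}.

\begin{thm}\label{T:Fourier}
For every $S$, we have $\mu_{\chi,S}=\inf_{a\in\AKp}\mu(\cE_{\chi,a})$.
\end{thm}

\begin{proof}
Let $\bm_a$ be the push-forward to $O_S^\times$ of the measure attached to $\cE_{\chi,a}$, and let $\cL_\chi$ be the push-forward of $\chi\cdot\cL$ to $G_S$. A finite order character $\rho$ of $G_S$ is trivial on $\cT_v$ for $v\nmid p$. So \eqref{E:W} and \eqref{E:q} give $\cE_{\chi\rho,a}=\rho(a)\,\cE_{\chi,a}\otimes\rho|_{O_p^\times}$. By \eqref{E:twist} and Proposition \ref{P:Eis}(2),
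\[\#\cU\cdot\int_{G_S}\rho\,d\cL_\chi=\sum_{a\in\cA}\int_{O_S^\times}\rho(ay)\,d\bm_a(y).\]
Let $U\subset O_S^\times$ be a coset of a torsion-free open subgroup. Its translates by $\cU$ are disjoint. Any $a$ can be included in $\cA$, so Proposition \ref{P:Eis}(3) gives
\[\cL_\chi(aU)=(\#\cU)^{-1}\bm_a(\cU U)=\bm_a(U).\]
Write each $\delta\in\Delta_S$ as $b_\delta y_\delta$, with $b_\delta\in\AKp$ and $y_\delta\in O_S^\times$. The preimage in $G_S$ of the image $\overline{aU}\subset\Gamma_S$ is the disjoint union of the sets $\delta aU$. Hence
\[\cL_{\chi,S}(\overline{aU})=\sum_{\delta\in\Delta_S}\bm_{ab_\delta}(y_\delta U).\]
Every compact open subset of $\Gamma_S$ is a finite disjoint union of sets $\overline{aU}$, and similarly in $O_S^\times$. Therefore
\begin{equation}\label{E:inf}
\mu_{\chi,S}=\inf_a\mu\Bigl(\sum_\delta(y_\delta^{-1})_*\bm_{ab_\delta}\Bigr).
\end{equation}

We check that the $y_\delta$ are distinct modulo $\Lambda_S$. Suppose that $y_\delta/y_{\delta'}\in\Lambda_S$. Then $\delta/\delta'$ is represented by some $b\in\AKp$. For some $m\ge1$ we have $b^m=\gamma z$ with $\gamma\in\cK^\times$ and $z\in\cT^S$. At a place of $S$ this forces $\gamma\in\cF^\times$, so $b^m\in\cT$. As $\AK^\times/\cT$ is torsion-free, $b\in\cT$. Since $b_p=1$, we get $b\in\cT^S$ and $\delta=\delta'$.

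Fix $a$, and choose a common level for the forms $\cE_{\chi,ab_\delta}$. If they are not all zero, divide them by a scalar of valuation $\min_\delta\mu(\cE_{\chi,ab_\delta})$ and reduce modulo $\fm$. By the $q$-expansion principle we get functions on some $I_{N,n}\otimes\F$, not all zero. Theorem \ref{T:indep} shows that the $a$-th term of \eqref{E:inf} equals $\min_\delta\mu(\cE_{\chi,ab_\delta})$. Taking the infimum over $a$ finishes the proof.
\end{proof}

\section{The local integrals}\label{S:local}

In this section $v\nmid p$ is fixed. We write $F=\cF_v$, $E=\cK_v$, $q=q_v$, $\varpi=\varpi_v$ and $\fp=\varpi O_v$, and we drop $v$ from $\chi_v$, $\eta_v$ and $\tau_v$. We often use that Gauss sums at $v$ and powers of $q$ are units.

\subsection{Split places}
\begin{lm}\label{L:split}
Let $v$ be split. If $v(\beta)$ is sufficiently negative, or if $v$ is good and $v(\beta)\le0$, then $W_v(\beta,a)$ is a unit for some $a\in E^\times$.
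\end{lm}

\begin{proof}
Write $v=w\bar w$ and $\vartheta=(\vartheta_w,-\vartheta_w)$, and let $c_w,c_{\bar w}$ be the conductor exponents of $\chi$. Take $a=(1,b)$ with $v(b)=v(2\vartheta_wd_v\beta)+c_{\bar w}$. Under either hypothesis, $v(b)\le-c_w$. In the term $u=\varpi^n$ of \eqref{E:W}, substitute $y=(x-\vartheta_w)b\varpi^n$. The integrand is supported on $y\in O_v$, where $\Phi_w(y/b+2\vartheta_w\varpi^n)=\Phi_w(2\vartheta_w\varpi^n)$. So this term is a unit times
\[\Phi_w(2\vartheta_w\varpi^n)\,\wh\Phi_{\bar w}(-\beta/b\varpi^n).\]
Let $n_0=-v(2\vartheta_w)$. The first factor vanishes for $n<n_0$, the second vanishes for $n>n_0$, and both are units for $n=n_0$.
\end{proof}

\subsection{Non-split places}
Let $E$ be a field, with maximal ideal $\fp_E$ and uniformizer $\varpi_E$. Then $W_v(\beta)=W_v(\beta,a)$ does not depend on $a$. For $e=\pm1$ put
\[\mu_v(e)=\inf\{v_p(W_v(\beta))\mid\beta\in F^\times,\ \tau(\beta)=e\}.\]
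For a smooth character $\xi:E^\times\to\Zb^\times$, define
\[A_\beta(\xi)=\int_{\fp^{-m}}\xi^{-1}(x+\vartheta)\psi(-\beta x)\,dx\qquad(m\gg0).\]
This is independent of $m$ for $m$ large. From \eqref{E:W} we get
\begin{equation}\label{E:WA}
A_\beta(\chi)=\begin{cases}W_v(\beta)&\text{if }v\mid\fC^-,\\(1-\chi(\varpi_E))W_v(\beta)&\text{otherwise.}\end{cases}
\end{equation}
The following lemma sharpens \cite[Lemma 6.4]{Hs2} and \cite[Prop.~6.2]{Hs1}.

\begin{lm}\label{L:content}
We have $\inf_{\beta\in F^\times}v_p(A_\beta(\xi))=v_p(\xi-1)$.
\end{lm}

\begin{proof}
Let $I$ be an ideal of $\Zb$. If $\xi\equiv1\bmod I$, then $A_\beta(\xi)\equiv\int_{\fp^{-m}}\psi(-\beta x)\,dx=0$.

Conversely, suppose that all $A_\beta(\xi)$ lie in $I$. Put $f(x)=\xi^{-1}(x+\vartheta)$, so that $f(x)=\xi^{-1}(x)$ for $|x|$ large. For $y\in F$, the function $f(x+y)-f(x)$ is locally constant with compact support. Its Fourier transform at $-\beta\ne0$ is $(\psi(\beta y)-1)A_\beta(\xi)\in I$. Being locally constant, the transform also lies in $I$ at $0$. By Fourier inversion, $f$ is constant modulo $I$. Looking at large $x$ shows that $\xi\equiv1$ on $F^\times$ and that the constant is $1$. Since $E^\times=F^\times\cup F^\times(F+\vartheta)$, we get $\xi\equiv1\bmod I$.
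\end{proof}

The next lemma is Hsieh's epsilon dichotomy \cite[Lemma 6.1]{Hs1}. We include a direct proof in our normalization.

\begin{lm}\label{L:dich}
If $\xi$ is self-dual and $A_\beta(\xi)\ne0$, then $\tau(\beta)=\epsilon(\xi)$.
\end{lm}

\begin{proof}
For a Schwartz function $\Phi$ on $E$, put $Z(\Phi)=\int\Phi\,\xi\,d^\times z$ and $\Phi^\vee(y)=\int\Phi(z)\psi_\vartheta(z\bar y)\,dz$, using the self-dual measure. The unitary character $\xi\Abs_E^{-1/2}$ has inverse equal to its conjugate by $c$. So Tate's functional equation reads $Z(\Phi^\vee)=\epsilon(\xi)Z(\Phi)$. Put
\[\Phi_\beta(z)=\int_F\Phi(z(x+\vartheta))\psi(-\beta x)\,dx.\]
This function has compact support in $E^\times$, and $\int\Phi_\beta\,\xi\,d^\times z=Z(\Phi)A_\beta(\xi)$. Indeed, the identity holds for $\xi\Abs_E^s$ with $\operatorname{Re}s>0$ by Fubini's theorem, and both sides are holomorphic for $\operatorname{Re}s>-\frac12$.

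We have $\psi_\vartheta((a\vartheta+b)\overline{(a'\vartheta+b')})=\psi(ab'-a'b)$. Fourier inversion gives $(\Phi^\vee)_\beta(1)=|\beta|_F\Phi_\beta(\beta)$. Applying this to $\Phi(\cdot/\bar z)$ gives
\[(\Phi^\vee)_\beta(z)=|z|_E^{-1}|\beta|_F\,\Phi_\beta(\beta/\bar z).\]
Integrate against $\xi$ and substitute $z\mapsto\beta/\bar z$. Since $\xi(z\bar z)=|z|_E$ and $\xi(\beta)=\tau(\beta)|\beta|_F$, we obtain $Z(\Phi^\vee)A_\beta(\xi)=\tau(\beta)Z(\Phi)A_\beta(\xi)$. Now choose $\Phi$ with $Z(\Phi)\ne0$.
\end{proof}

\begin{prop}\label{P:cong}
Suppose that $\mu_p(\chi_v)=0$ and $\nu_v>0$. There is a self-dual character $\xi\equiv\chi\bmod\fm$ of $E^\times$. For any such $\xi$,
\[\mu_v(\epsilon(\xi))=0,\qquad\mu_v(-\epsilon(\xi))\ge\nu_v.\]
\end{prop}

\begin{proof}
By \eqref{E:WA}, $W_v(\beta)$ is a unit times $A_\beta(\chi)$. A smooth character congruent to $1$ is trivial on the principal units of $F$ or $E$, since $v\nmid p$. The group of principal units of $\bar\Q_p$ is divisible, so $\eta$ extends to a character $\rho\equiv1$ of $E^\times/(1+\fp_E)$. Then $\xi=\chi/\rho$ is self-dual.

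By Lemma \ref{L:content}, some $A_{\beta_0}(\chi)$ is a unit. For every self-dual $\xi'\equiv\chi$ we then have $A_{\beta_0}(\xi')\ne0$, so $\epsilon(\xi')=\tau(\beta_0)$ by Lemma \ref{L:dich}. This gives the first equality.

Now let $\tau(\beta)=-\tau(\beta_0)$. Let $\Pi$ be the maximal $p$-quotient of the finite group $E^\times/F^\times(1+\fp_E)$, and put
\[b=\int_{\fp^{-m}}\xi^{-1}(x+\vartheta)\,[x+\vartheta]^{-1}\psi(-\beta x)\,dx\in\Zb[\Pi]\qquad(m\gg0).\]
For each character $\rho'$ of $\Pi$, the character $\xi\rho'$ is self-dual and congruent to $\chi$. So $\rho'(b)=A_\beta(\xi\rho')=0$ by Lemma \ref{L:dich}. Hence $b=0$. Modulo $(\eta-1)$, the character $\chi/\xi$ factors through $\Pi$, and it sends $b$ to $A_\beta(\chi)$. Thus $A_\beta(\chi)\in(\eta-1)$.
\end{proof}

\subsection{Explicit values}
Write $R_v=O_v+O_v\bth$. If $v$ is ramified, take $\bth$ to be a uniformizer, with $\bth^2\in F$ if $v\nmid2$. Write $\vartheta=s\bth+s'$ with $s,s'\in F$, and put $c_v=sd_v$ and $\psi^\circ(x)=\psi(x/d_v)$. Let $W^\circ$ be defined by \eqref{E:W} with $(\bth,\psi^\circ)$ in place of $(\vartheta,\psi)$. A change of variables shows that $W_v(\beta)$ is a unit times $W^\circ(c_v\beta)$. Put $X=q\chi(\varpi)$. If $v$ is inert, then $X=-\eta(\varpi)$.

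\begin{lm}\label{L:unr}
Let $\chi$ be unramified. If $v$ is inert, then $\mu_v(\tau(c_v))=0$ and $\mu_v(-\tau(c_v))=\nu_v$, and $\tau(c_v)$ is the sign of the unramified self-dual character. If $v$ is ramified, then $\mu_v(1)=\mu_v(-1)=0$.
\end{lm}

\begin{proof}
If $v$ is inert, then $W^\circ(\beta)=\sum_{i=0}^{v(\beta)}X^i$. This is $1$ for $v(\beta)=0$. For odd $v(\beta)$ it is divisible by $1+X$, and it equals $1+X$ for $v(\beta)=1$. The statement about the sign follows from \eqref{E:WA} and Lemma \ref{L:dich}.

If $v$ is ramified and $v(\beta)=-1$, only $u=\bth^{-1}$ contributes to \eqref{E:W}, and $W^\circ(\beta)=q^{-1}\chi(\bth)^{-1}$. Both values of $\tau$ occur among such $\beta$.
\end{proof}

Call a non-split place $v$ \emph{exceptional} if $\mu_p(\chi_v)>0$ and $v$ divides $\fC^-$ or ramifies in $\cK$. Suppose that $v$ is exceptional and $\nu_v>0$. Then $\chi$ is trivial on $1+\fp_E$, and $\tau\Abs_F\equiv1\bmod\fm$. So either $v$ is inert and $p\mid q+1$, or $v$ is ramified and $p=2$. Let $\omega$ be the character of $k_E^\times$ induced by $\chi$, where $k_E\supset k_F$ are the residue fields, and let $\omega_0=\omega|_{k_F^\times}$. Put
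\[r_v=v_p(\omega-1),\qquad G=\sum_{x\in k_F^\times}\omega^{-1}(x)\psi^\circ(-x/\varpi),\]
and, if $v$ is inert, $J=\sum_{x\in k_F}\omega^{-1}(x+\bth)$.

\begin{prop}\label{P:tame}
Let $v\mid\fC^-$ be exceptional, with $\nu_v>0$.

\textup{(1)} If $v$ is inert, then
\begin{align*}
\mu_v(-\tau(c_v))&=\min\{r_v,\ 2v_p(1+X)\},\\
\mu_v(\tau(c_v))&=\min\{v_p(\omega_0-1),\ v_p(X^2-1),\ v_p(X-J)\}.
\end{align*}
If $\omega_0=1$, which is always the case for odd $p$, these are $\min\{r_v,2\nu_v\}$ and $\nu_v$.

\textup{(2)} If $v$ is ramified, then for any $\beta\in F^\times$
\[\mu_v(\tau(\beta))=\min\{v_p(\eta\circ\Nm_{E/F}-1),\ v_p(1+\chi(\bth)\,G\cdot(\tau\eta)(\varpi c_v\beta))\}.\]
\end{prop}

\begin{proof}
We have $W^\circ(\beta)=\int\chi^{-1}(x+\bth)\psi^\circ(-\beta x)\,dx$, and $\chi(x+\bth)=\chi(x)$ when $|x|_E>|\bth|_E$. Write $\beta=u\varpi^n$ with $u\in O_v^\times$. Put $G_0=\sum_{x\in k_F^\times}\omega^{-1}(x)$. Then
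\begin{equation}\label{E:shell}
q\int_{v(x)=-i}\chi^{-1}(x)\psi^\circ(-\beta x)\,dx=
\begin{cases}G_0X^i&i\le n,\\\omega(u)GX^{n+1}&i=n+1,\\0&i>n+1.\end{cases}
\end{equation}
In both cases of the proposition, $W^\circ(\beta)=0$ for $n<-1$.

(1) For $n=-1$ we have $qW^\circ(\beta)=\sum_{x\in k_F}\omega^{-1}(x+\bth)\psi^\circ(-\beta x)$. By Fourier inversion on $k_F$, these values generate the same ideal as the differences $\omega(x+\bth)-\omega(x'+\bth)$. The ratios $(x+\bth)/(x'+\bth)$ with $x\ne x'$ run through $k_E\smallsetminus k_F$, which generates $k_E^\times$. So this ideal is $(\omega-1)$.

For $n\ge0$, \eqref{E:shell} gives
\[qW^\circ(\beta)=J+G_0(X+\dots+X^n)+\omega(u)GX^{n+1}.\]
Since $\omega$ is non-trivial of $p$-power order, $p\in(\omega-1)$. Modulo $(\omega-1)$ we thus have $q\equiv-1$, $J\equiv-1$, $G_0\equiv-2$ and $G\equiv-1$. Hence
\[qW^\circ(\beta)\equiv-(1+X)(1+X+\dots+X^n)\pmod{(\omega-1)}.\]
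For odd $n$ the right side is divisible by $(1+X)^2$, and it equals $-(1+X)^2$ for $n=1$. This proves the first formula.

Let $n\ge0$ be even. If $\omega_0=1$, then $J=G=-1$ and $G_0=q-1$. So $qW^\circ(\beta)$ is divisible by $1+X$, and it equals $-(1+X)$ for $n=0$. This agrees with the second formula. If $\omega_0\ne1$, then $G_0=0$. The values $J+\omega(u)GX^{n+1}$ then generate the ideal spanned by $(\omega_0-1)$, $X^2-1$ and $J+GX$. As $G\equiv-1\bmod(\omega_0-1)$, the second formula follows. Finally, if $p$ is odd then $p\nmid q-1$, so $\omega_0=1$.

(2) Here $k_E=k_F$ and $\omega\ne1$, so $G_0=0$. For $x\in\fp$ we have $\chi(x+\bth)=\chi(\bth)$. For $n\ge-1$, \eqref{E:shell} gives
\[qW^\circ(\beta)=\chi(\bth)^{-1}+\omega(u)GX^{n+1}=\chi(\bth)^{-1}+G\cdot(\tau\eta)(\varpi\beta).\]
Let $\beta$ run through the elements with $n\ge-1$ in one coset of $\Nm_{E/F}E^\times$. Their ratios give all norms, so the ideal generated by the values is the one stated.
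\end{proof}

\section{Proofs of the main theorems}\label{S:proof}

\subsection{}
Call a family of signs $(e_v)$, indexed by the non-split places, \emph{admissible} if almost all $e_v$ are $1$ and $\prod_ve_v=1$. The choice of a global $\beta$ in the next proof follows the method of \cite{Hi,Hs1}.

\begin{prop}\label{P:signs}
We have $\mu_{\chi,S}=\min_{(e_v)}\sum_v\mu_v(e_v)$, the minimum being taken over admissible families.
\end{prop}

\begin{proof}
By Theorem \ref{T:Fourier} and \eqref{E:q}, $\mu_{\chi,S}$ is the infimum of $\sum_{v\nmid p}v_p(W_v(\beta,a_v))$ over all $a$ and all $\beta\in\cF_+\cap O_p^\times$. Every term is non-negative, and $(\tau_v(\beta))_v$ is admissible by the product formula. This gives the inequality $\ge$.

Conversely, let $(e_v)$ be admissible. Let $S_0$ be a finite set containing the places that are not good and those with $e_v=-1$. For $v\in S_0$ choose $\beta_v\in\cF_v^\times$ as follows. If $v\mid p$, take $\beta_v=1$. If $v\nmid p$ is split, take $v(\beta_v)$ very negative. If $v$ is non-split, take $\beta_v$ with $\tau_v(\beta_v)=e_v$ and $v_p(W_v(\beta_v))=\mu_v(e_v)$.

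Every ray class contains infinitely many primes. So there are a prime $\fq\notin S_0$ and an element $\beta\in\cF_+$ that is as close as we like to each $\beta_v$, has valuation $-1$ at $\fq$, and has valuation $0$ at all remaining places. By the product formula, $\tau_\fq(\beta)=\prod e_v=1$, so $\fq$ is split. By Lemma \ref{L:split} and \eqref{E:good}, we can choose $a$ so that $W_v(\beta,a_v)$ is a unit at every $v\nmid p$ other than the non-split places of $S_0$. The sum for this pair $(\beta,a)$ is $\sum_v\mu_v(e_v)$.
\end{proof}

By \eqref{E:WA} and Lemmas \ref{L:content} and \ref{L:unr},
\begin{equation}\label{E:min}
\min\{\mu_v(1),\mu_v(-1)\}=\begin{cases}\mu_p(\chi_v)&\text{if }v\mid\fC^-,\\0&\text{otherwise.}\end{cases}
\end{equation}
For each non-split $v$, choose a sign $\epsilon_v$ at which this minimum is attained, with $\epsilon_v=1$ if $v$ is good. Put $g_v=\mu_v(-\epsilon_v)-\mu_v(\epsilon_v)\in[0,\infty]$. Proposition \ref{P:signs} becomes
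\begin{equation}\label{E:master}
\mu_{\chi,S}=\sum_{v\mid\fC^-}\mu_p(\chi_v)+\begin{cases}0&\text{if }\prod_v\epsilon_v=1,\\\min_vg_v&\text{if }\prod_v\epsilon_v=-1.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:A}]
By Lemma \ref{L:dich} and \eqref{E:WA}, $\mu_v(-\epsilon(\chi_v))=\infty$ for every non-split $v$. (If $v\nmid\fC^-$, then $v$ is inert and $1-\chi_v(\varpi_v)=1+q_v^{-1}\ne0$.) So $\epsilon_v=\epsilon(\chi_v)$ and $g_v=\infty$. Now apply \eqref{E:master}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
The right side of \eqref{E:master} does not involve $S$, and it gives the lower bound. For the upper bound we may assume that $\nu(\chi)<\infty$. Regard $\eta$ as a character of $\Gal(\bar\cF/\cF)$. This group is generated by the complement of $\Gal(\bar\cF/\cK)$. So the elements $\sigma$ of the complement with $v_p(\eta(\sigma)-1)=\nu(\chi)$ form a non-empty open set. By Chebotarev's theorem and Lemma \ref{L:unr},
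\begin{equation}\label{E:Cheb}
g_v=\nu_v=\nu(\chi)\quad\text{for some good inert place }v.
\end{equation}
The upper bound follows from \eqref{E:master}.
\end{proof}

\subsection{}
Here is the formula for residually self-dual characters, valid for all $p$.

\begin{thm}\label{T:main}
Suppose that $\nu(\chi)>0$, and let $\fS$ be the finite set of exceptional places. For non-split $v\notin\fS$ we have $\epsilon_v=\epsilon(\xi_v)$, where $\xi_v$ is any self-dual character congruent to $\chi_v$, taken unramified if $v$ is inert and $v\nmid\fC^-$. For $v\in\fS$, the numbers $\mu_v(\pm1)$, and hence $\epsilon_v$ and $g_v$, are given by Lemma \ref{L:unr} and Proposition \ref{P:tame}. With these values,
\[\mu_{\chi,S}=\sum_{v\mid\fC^-}\mu_p(\chi_v)+\begin{cases}0&\text{if }\prod_v\epsilon_v=1,\\
\min\{\nu(\chi),\ g_v\ (v\in\fS)\}&\text{if }\prod_v\epsilon_v=-1.\end{cases}\]
\end{thm}

\begin{proof}
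We have $\nu_v\ge\nu(\chi)>0$ for all $v$. If $v\notin\fS$, then either $\mu_p(\chi_v)=0$, or $v$ is inert and $\chi_v$ is unramified. Proposition \ref{P:cong} and Lemma \ref{L:unr} give $\epsilon_v=\epsilon(\xi_v)$ and $g_v\ge\nu_v\ge\nu(\chi)$. Combine this with \eqref{E:master} and \eqref{E:Cheb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
As $p$ is odd, all exceptional places are inert, so the two definitions of $\fS$ agree. For $v\notin\fS$ we may take $\xi_v=\chi_v^\circ$.

Let $v\in\fS$. Then $\eta_v$ is unramified, so $\chi_v^\circ$ and $\chi_v$ agree on $R_v^\times$. Proposition \ref{P:tame}(1), applied to $\chi_v^\circ$, shows that $\epsilon(\chi_v^\circ)=-\tau(c_v)$. Applied to $\chi_v$, it gives
\[\mu_v(\epsilon(\chi^\circ_v))=\min\{r_v,2\nu_v\},\qquad\mu_v(-\epsilon(\chi_v^\circ))=\nu_v.\]
If $\nu_v\ge r_v$, we may take $\epsilon_v=\epsilon(\chi_v^\circ)$, and $g_v=\nu_v-r_v$. If $\nu_v<r_v$, then $\epsilon_v=-\epsilon(\chi_v^\circ)$ and $g_v=\min\{r_v-\nu_v,\nu_v\}$. So $\prod\epsilon_v=(-1)^nW(\chi^\circ)$. Since $\nu_v\ge\nu(\chi)$, we have $\min\{\nu(\chi),g_v\}=\min\{\nu(\chi),|\nu_v-r_v|\}$ in both cases. Theorem \ref{T:main} now gives the result.
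\end{proof}

\subsection{}
\begin{proof}[Proof of Corollary \ref{C:D}]
(1) Let $\Gamma$ be the Galois group in question and $\mu$ the invariant. For every continuous $\rho:\Gamma\to\bar\Q_p^\times$, the character $\chi\rho$ is again a branch character. So $\int\chi\rho\,d\cL$ is integral by Theorem \ref{T:B}. A bounded power series that is integral on the open unit polydisc has integral coefficients, so $\mu\ge0$.

If $\rho$ is a finite order character of the cyclotomic $\Z_p$-extension, then Theorem \ref{T:B} gives
\[\mu\le\mu_{\chi\rho,S}\le\sum_{v\mid\fC^-}\mu_p(\chi_v\rho_v)+\nu(\chi\rho).\]
No finite place splits completely in that extension. So as the order of $\rho$ tends to infinity, so do the orders of the $\rho_v$ and of $\rho|_{\AF^\times}$. Each term on the right therefore tends to $0$.

(2) For $s\in p^2\Z_p$ put $\chi_s=\chi\exp(sl_\cK)$. Since $\cL_{\chi,S}=0$, we have $\cL_{\chi_s,S}=s\cL'_{\chi,S}+O(s^2)$. It suffices to show that $\mu_{\chi_s,S}-v_p(s)$ equals the asserted value for all small $s\ne0$.

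The character $\eta$ attached to $\chi_s$ is $\exp(2sl)$, so $\nu(\chi_s)=v_p(2s)$. For small $s$, the set $\fS$, the numbers $\mu_p(\chi_v)$ and the signs $\epsilon_v$ are the same for $\chi_s$ as for $\chi$. In particular $\prod\epsilon_v=-1$. Let $v\in\fS$; note that $v\mid\fC^-$, since $\chi$ is self-dual. We claim that for $\chi_s$
\[\mu_v(-\epsilon_v)=v_p(s\,l_\cK(\varpi_{\cK_v})).\]
If $v$ is inert, then $\omega_0=1$, and Proposition \ref{P:tame}(1) gives the value $\nu_v=v_p(2s\,l(\varpi_v))$, as claimed. If $v$ is ramified, then $p=2$, and we use Proposition \ref{P:tame}(2) with $\tau(\beta)=-\epsilon_v$. The expression $1+\chi(\bth)G\cdot(\tau\eta)(\varpi c_v\beta)$ vanishes at $s=0$. For $\chi_s$ it is therefore $1-\exp(ms\,l(\varpi_v))$, with $m=1+2v(\varpi c_v\beta)$ odd. The other term in that proposition is $v_p(2s\,l(\varpi_v))$. This proves the claim, and Theorem \ref{T:main} gives the formula.
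\end{proof}

\begin{Remark}\label{R:line}
Theorem \ref{T:A} fails for general $\Z_p$-quotients of $\Gamma^-$. Let $\cK_0$ be an imaginary quadratic field in which $p$ splits, and let $\lambda_0$ be the character of a CM elliptic curve over $\Q$ with CM field $\cK_0$ and root number $-1$. Let $\cF$ be a real quadratic field in which all primes of bad reduction split. The twist of the curve by $\cF$ also has root number $-1$. So $\lambda=\lambda_0\circ\Nm_{\cK/\cK_0}$ is a self-dual character of $\cK=\cF\cK_0$ with root number $+1$, and $\mu_{\wh\lambda,S}$ is finite for the CM type induced from $\cK_0$. But for each finite order character $\rho$ of the anticyclotomic $\Z_p$-extension of $\cK_0$, the value $L(0,\lambda\cdot\rho\circ\Nm_{\cK/\cK_0})$ has the factor $L(0,\lambda_0\rho)$, which vanishes because its root number is $-1$. By \eqref{E:interp}, the push-forward of $\wh\lambda\cdot\cL$ to the corresponding quotient of $\Gamma^-$ is zero.
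\end{Remark}

\begin{thebibliography}{EGA}

\bibitem[Bu]{Bu} A.~Burungale, \emph{On the $\mu$-invariant of the cyclotomic derivative of a Katz $p$-adic $L$-function}, J. Inst. Math. Jussieu \textbf{14} (2015), 131--148.

\bibitem[BH]{BH} A.~Burungale and H.~Hida, \emph{$\mathfrak p$-rigidity and Iwasawa $\mu$-invariants}, Algebra Number Theory \textbf{11} (2017), 1921--1951.

\bibitem[BHs]{BHs} A.~Burungale and M.-L.~Hsieh, \emph{The vanishing of $\mu$-invariant of $p$-adic Hecke $L$-functions for CM fields}, Int. Math. Res. Not. (2013), no.~5, 1014--1027.

\bibitem[Ch1]{Ch1} C.-L.~Chai, \emph{A rigidity result for $p$-divisible formal groups}, Asian J. Math. \textbf{12} (2008), 193--202.

\bibitem[Ch2]{Ch2} C.-L.~Chai, \emph{Families of ordinary abelian varieties: canonical coordinates, $p$-adic monodromy, Tate-linear subvarieties and Hecke orbits}, preprint, 2003.

\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. \textbf{134} (1998), 301--333.

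\bibitem[DP]{DP} P.~Deligne and G.~Pappas, \emph{Singularit\'es des espaces de modules de Hilbert, en les caract\'eristiques divisant le discriminant}, Compositio Math. \textbf{90} (1994), 59--79.

\bibitem[DR]{DR} P.~Deligne and K.~Ribet, \emph{Values of abelian $L$-functions at negative integers over totally real fields}, Invent. Math. \textbf{59} (1980), 227--286.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[FC]{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Fi]{Fi} T.~Finis, \emph{The $\mu$-invariant of anticyclotomic $L$-functions of imaginary quadratic fields}, J. Reine Angew. Math. \textbf{596} (2006), 131--152.

\bibitem[He]{He} W.~He, \emph{Stability of $p$-adic valuations of Hecke $L$-values}, arXiv:2308.15051.

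\bibitem[Hi]{Hi} H.~Hida, \emph{The Iwasawa $\mu$-invariant of $p$-adic Hecke $L$-functions}, Ann. of Math. (2) \textbf{172} (2010), 41--137.

\bibitem[HT]{HT} H.~Hida and J.~Tilouine, \emph{Anti-cyclotomic Katz $p$-adic $L$-functions and congruence modules}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 189--259.

\bibitem[Hs1]{Hs1} M.-L.~Hsieh, \emph{On the $\mu$-invariant of anticyclotomic $p$-adic $L$-functions for CM fields}, J. Reine Angew. Math. \textbf{688} (2014), 67--100; arXiv:1112.1574.

\bibitem[Hs2]{Hs2} M.-L.~Hsieh, \emph{On the non-vanishing of Hecke $L$-values modulo $p$}, Amer. J. Math. \textbf{134} (2012), 1503--1539.

\bibitem[Ka1]{Ka1} N.~Katz, \emph{$p$-adic $L$-functions for CM fields}, Invent. Math. \textbf{49} (1978), 199--297.

\bibitem[Ka2]{Ka2} N.~Katz, \emph{Serre--Tate local moduli}, Surfaces alg\'ebriques, Lecture Notes in Math. \textbf{868}, Springer, 1981, 138--202.

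\bibitem[Ra]{Ra} M.~Rapoport, \emph{Compactifications de l'espace de modules de Hilbert--Blumenthal}, Compositio Math. \textbf{36} (1978), 255--335.

\bibitem[Si]{Si} W.~Sinnott, \emph{On the $\mu$-invariant of the $\Gamma$-transform of a rational function}, Invent. Math. \textbf{75} (1984), 273--282.

\bibitem[Ta]{Ta} J.~Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. \textbf{33}, Part 2, Amer. Math. Soc., 1979, 3--26.

\end{thebibliography}
\end{document}
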